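# STRAIGHTNESS OF GAUSSIAN PRINCIPAL CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal curve of length $L$ minimizes the mean squared distance to a random vector among curves of length at most $L$. Such curves exist, but for a Gaussian vector it appears to have been unknown whether a piece of the first principal axis is ever one of them. We prove that it is, exactly up to an explicit critical length, and that it is then the unique minimizer even among connected sets. More generally, we find the exact threshold for straightness when an arbitrary signal on a line is observed in Gaussian noise. For closed curves and the uniform law on a disc or an annulus, we find the exact range of lengths in which the concentric circle is optimal.

*2020 Mathematics Subject Classification.* Primary 49Q10; Secondary 62H25, 60E15.

## 1. Introduction

Principal component analysis approximates a probability distribution by a straight line. Hastie and Stuetzle [5] proposed using a curve instead. Their principal curves are critical points of the mean squared distance, and Duchamp and Stuetzle [3] showed that in the plane they are saddle points. Kégl, Krzyżak, Linder and Zeger [8] obtained a solvable minimization problem by bounding the length. With connected sets in place of curves, this is the quadratic case of the average distance problem of Buttazzo, Oudet and Stepanov [1]. The topology and regularity of minimizers have been studied extensively; see [2, 10, 11] and the references there. Very few minimizers are known explicitly.

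Let $X$ be a random vector in $\mathbb R^n$, $n\ge2$, with finite second moment. The functional to be minimized is

$$
\mathcal D(\Gamma)=\mathbf E\,\operatorname{dist}(X,\Gamma)^2. \tag{1.1}
$$

A *continuum* is a nonempty compact connected set. Let $\mathcal C(L)$ be the class of continua $\Gamma\subset\mathbb R^n$ with $\mathcal H^1(\Gamma)\le L$. It contains the images of all curves of length at most $L$. Let $\mathcal S(L)$ be its subclass of straight segments, single points included. We ask when

$$
\inf_{\mathcal C(L)}\mathcal D=\inf_{\mathcal S(L)}\mathcal D. \tag{1.2}
$$

There is one situation in which the answer is known. Write $\Gamma^\rho=\{z:\operatorname{dist}(z,\Gamma)<\rho\}$, and let $\omega_k$ be the volume of the unit ball in $\mathbb R^k$. Every continuum satisfies the tube inequality

$$
|\Gamma^\rho|\le\omega_{n-1}\rho^{n-1}\mathcal H^1(\Gamma)+\omega_n\rho^n, \tag{1.3}
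$$

with equality for segments. This goes back to Hotelling [6]; see [7] for curves and [12] for continua. If $X$ is uniformly distributed in a tube $S^t$ about a segment of length $L$, then (1.3) gives

$$
\mathbf P(X\in\Gamma^\rho)\le\mathbf P(X\in S^\rho)\qquad\text{for all }\Gamma\in\mathcal C(L),\ \rho>0,
$$

and (1.2) follows. Tilli [13] used this argument to show that suitable smooth curves are optimal for the uniform measure on their own tubular neighborhoods. Delattre and Fischer [2] treated the uniform measure on a circle.

For a Gaussian vector this comparison at each radius is unavailable, because the density varies along the segment and has level sets of a different shape from the tubes. To our knowledge, no minimizer of positive length has been identified for a nondegenerate Gaussian law in dimension at least two.

### 1.1. Fixed length problem

Our first result decides (1.2) for these laws.

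**Theorem 1.1.** *Let $X$ be a centered Gaussian vector with independent coordinates of standard deviations $\sigma_1\ge\sigma_2\ge\dots\ge\sigma_n>0$. Let $L>0$ and $a=L/(2\sigma_1)$. Then (1.2) holds if and only if*

$$
\frac{\sigma_2^2}{\sigma_1^2}\le\int_a^\infty(t-a)e^{-t^2/2}\,dt. \tag{1.4}
$$

*If (1.4) holds, the segment $[-L/2,L/2]\times\{0\}$ is the unique minimizer of $\mathcal D$ in $\mathcal C(L)$. If it fails, some smooth simple plane arc of length $L$ is strictly better than every segment in $\mathcal S(L)$.*

The answer is therefore the same for curves as for continua, and it does not depend on the dimension or on $\sigma_3,\dots,\sigma_n$. For $\sigma_2=\sigma_1/2$ the critical length is about $1.81\,\sigma_1$. For $\sigma_2=\sigma_1$ no segment of positive length is optimal.

### 1.2. Free length problem

We obtain Theorem 1.1 from a result on the penalized energy

$$
\mathcal E_\lambda(\Gamma)=\mathcal D(\Gamma)+\lambda\mathcal H^1(\Gamma),\qquad\lambda>0.
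$$

It applies to any signal on a line with Gaussian noise added:

$$
X=\xi e_1+Z. \tag{1.5}
$$

Here $Z$ is a Gaussian vector as in Theorem 1.1, and $\xi$ is a real random variable of finite variance, independent of $Z$. No symmetry or unimodality of $\xi$ is assumed. Let $p$ be the density of $X_1$, and put

$$
\lambda_*=2\sigma_2^2\max_{\mathbb R}p. \tag{1.6}
$$

Among segments on the first coordinate axis, $\mathcal E_\lambda$ has a unique minimizer $S_\lambda$. If $\lambda\ge\mathbf E|X_1-\mathbf EX_1|$, it is the point $\mathbf EX$. Otherwise $S_\lambda=[\alpha,\beta]\times\{0\}$, where

$$
2\,\mathbf E(\alpha-X_1)_+=2\,\mathbf E(X_1-\beta)_+=\lambda. \tag{1.7}
$$

These facts are checked in Section 2.

**Theorem 1.2.** *Let $X$ be given by (1.5).*

1. *If $\lambda\ge\lambda_*$, then $S_\lambda$ is the unique minimizer of $\mathcal E_\lambda$ among all continua.*
2. *If $0<\lambda<\lambda_*$, then some smooth simple plane arc, of the same length as $S_\lambda$, has strictly smaller energy than every segment.*

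The quantity in (1.6) is known from second variation analysis. Kirov and Slepčev [9] found that a straight fit is linearly stable when the penalty exceeds twice the product of the linear density of the data and its transverse variance; see also [3]. Part (2) is a computation of that kind. Our contribution is part (1): up to the onset of this instability there is no better competitor of any shape, whether it has large bends, loops or branches.

**Remark 1.3.** Condition (1.4) also characterizes the optimality of the centered segment on the first principal axis for a centered Gaussian vector in a separable Hilbert space. Projection onto the first $n$ principal axes increases neither distances nor lengths. Under (1.4), Theorem 1.1 therefore shows that no competitor improves on the segment by more than $\sum_{j>n}\sigma_j^2$, which tends to zero. If (1.4) fails, the theorem with $n=2$ supplies a better arc. For Brownian motion in $L^2(0,1)$ one has $\sigma_1=2/\pi$ and $\sigma_2=\sigma_1/3$, so the critical length is about $1.67$.

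### 1.3. Closed curves

For a rotationally invariant law in the plane, the symmetric candidate among closed curves is the circle $C_R=\{|z|=R\}$. We identify curves with their images.

**Theorem 1.4.** *Let $X$ have a rotationally invariant density in $\mathbb R^2$ and finite second moment, and let $R>0$.*

1. *Suppose that for some $t\in(0,R]$, a point $U$ uniformly distributed in $\{R-t<|z|<R+t\}$ satisfies*
$$
\mathbf P(|X|\le r)\le\mathbf P(|U|\le r)\qquad\text{for all }r\ge0.
$$
*Then $C_R$ is the unique minimizer of $\mathcal D$ among closed curves of length at most $2\pi R$.*
2. *If $R\,\mathbf E|X|^{-1}>1$, then $C_R$ is not a minimizer in this class.*

*In particular, for the uniform law on $\{r_1<|z|<r_2\}$, where $0\le r_1<r_2$, the concentric circle of length $L$ is optimal if and only if $L\le\pi(r_1+r_2)$.*

Taking $t=R$ shows that the circle of length $L$ is optimal whenever the density is at most $\pi/L^2$. For the standard planar Gaussian the circle is thus optimal for $L\le\sqrt2\,\pi$, and it is not optimal for $L>2\sqrt{2\pi}$. We do not decide the lengths between these two values. Nor do we determine the minimizers beyond the thresholds in any of the three theorems.

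## 2. The straight case

This section solves the problem within the class of segments and records the property of $p$ that will be needed later.

Throughout Sections 2–4 the vector $X$ is given by (1.5), and $\sigma=\sigma_2$. After a translation we may assume $\mathbf E\xi=0$. We split off from $Z_1$ an independent Gaussian summand of variance $\sigma_1^2-\sigma^2$ and add it to $\xi$. This leaves the law of $X$ unchanged, so we may also assume that $Z_1$ has variance $\sigma^2$. The letter $N$ denotes a standard normal variable independent of $\xi$.

**Lemma 2.1.** *The segment $S_\lambda$ minimizes $\mathcal E_\lambda$ among all segments, and it is the only minimizer on the first axis. As $\lambda$ increases from $0$ to $\lambda_0=\mathbf E|X_1|$, its length decreases strictly and continuously from $\infty$ to $0$.*

*Proof.* Write a segment as $S=\{b+tu:t\in I\}$, where $I$ is a compact interval, $|u|=1$, $u_1\ge0$ and $b\perp u$. Then

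$$
\mathcal D(S)=\mathbf E|X|^2+|b|^2-\mathbf E\,h(X\cdot u),\qquad h(x)=\max_{t\in I}(2tx-t^2).
$$

The function $h$ is convex. Hence $\mathbf E\,h(\theta\xi+sN)$ is convex in each of $\theta$ and $s$, and by Jensen's inequality it is smallest when that variable is zero. It is therefore nondecreasing in each of $\theta,s\ge0$. Since $X\cdot u$ has the law of $u_1\xi+sN$ for some $s\le\sigma$, we obtain $\mathcal D(S)\ge\mathcal D(I\times\{0\})$.

Up to an additive constant, the energy of $[\alpha,\beta]\times\{0\}$ is

$$
\mathbf E(\alpha-X_1)_+^2+\mathbf E(X_1-\beta)_+^2+\lambda(\beta-\alpha).
$$

As $p>0$, this function is strictly convex on $\mathbb R^2$, and its critical point is given by (1.7). The function $\beta\mapsto2\mathbf E(X_1-\beta)_+$ decreases strictly and continuously from $\lambda_0$ to $0$ on $[0,\infty)$. The corresponding statement holds for $\alpha\le0$. This proves all the assertions for $\lambda\le\lambda_0$. At $\lambda_0$ the minimizer is the origin, and it remains so for every larger penalty. $\square$

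**Lemma 2.2.** *For every $M\ge\max p$ there is a $1$-Lipschitz function $r\colon\mathbb R\to[0,\infty)$ such that*

$$
p(x)=Me^{-r(x)^2/(2\sigma^2)}. \tag{2.1}
$$

*Proof.* The density of $\xi+\sigma N$ is smooth and positive, and it tends to zero at infinity. Moreover,

$$
p(x)e^{x^2/(2\sigma^2)}=\frac1{\sqrt{2\pi}\,\sigma}\,\mathbf E\,e^{(2x\xi-\xi^2)/(2\sigma^2)}
$$

is log-convex by Hölder's inequality. Thus $g=\log(M/p)$ satisfies $g\ge0$ and $g''\le\sigma^{-2}$. Taylor's formula gives

$$
0\le g\bigl(x-\sigma^2g'(x)\bigr)\le g(x)-\tfrac12\sigma^2g'(x)^2.
$$

The continuous function $r=\sigma\sqrt{2g}$ therefore has $|r'|\le1$ wherever it is positive, and so it is $1$-Lipschitz. $\square$

## 3. Global minimality

Here we prove part (1) of Theorem 1.2. By Lemma 2.1 it suffices to establish the following statement.

**Proposition 3.1.** *Let $\lambda\ge\lambda_*$. For every continuum $\Gamma$ of finite length there is a segment $T$ on the first axis with $\mathcal E_\lambda(T)\le\mathcal E_\lambda(\Gamma)$. The inequality is strict unless $\Gamma=T$.*

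The segment $T$ may be longer than the projection of $\Gamma$. We choose it so that the mass lying beyond the ends of $\Gamma$ can be moved inward to fit under a density depending only on the distance to $T$. The tube inequality applies to densities of that form.

*Proof.* Put $M=\lambda/(2\sigma^2)$, so that $M\ge\max p$. Write points of $\mathbb R^n$ as $(x,y)\in\mathbb R\times\mathbb R^m$, where $m=n-1$. Let $J=[\alpha,\beta]$ be the projection of $\Gamma$ onto the first axis.

*The comparison segment.* Set

$$
\mu=M\sigma\sqrt{\pi/2},\qquad \mu_-=\int_{-\infty}^{\alpha}p,\qquad \mu_+=\int_\beta^\infty p,
$$

and define

$$
\alpha'=\alpha-\frac{(\mu_--\mu)_+}{M},\qquad \beta'=\beta+\frac{(\mu_+-\mu)_+}{M}.
$$

Let $I=[\alpha',\beta']$ and $T=I\times\{0\}$. We also write

$$
\delta(x)=\operatorname{dist}(x,I),\qquad w(x)=e^{-\delta(x)^2/(2\sigma^2)}.
$$

Then $\int_\beta^\infty Mw=\max(\mu,\mu_+)$, and similarly on the left. Hence there are $c_+\in(\beta',\infty]$ and $c_-\in[-\infty,\alpha')$ with

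$$
\int_\beta^{c_+}Mw=\mu_+,\qquad \int_{c_-}^{\alpha}Mw=\mu_-.
$$

Note that $c_+=\infty$ if $\beta'>\beta$, and $c_-=-\infty$ if $\alpha'<\alpha$. Define a probability density by

$$
\tilde p(x)=\begin{cases}p(x),&x\in J,\\ Mw(x),&x\in(c_-,c_+)\setminus J,\\ 0,&\text{otherwise.}\end{cases}
$$

It is positive in a neighborhood of $I$, and it satisfies

$$
\tilde p\le Mw\ \text{ everywhere},\qquad \tilde p(x)=Mw(x)\ \text{ whenever }\operatorname{dist}(x,J)\ne\delta(x). \tag{3.1}
$$

*Making the transverse noise isotropic.* Let $\nu$ be the Gaussian measure on $\mathbb R^m$ with density $q(|y|)$, where

$$
q(\rho)=(2\pi\sigma^2)^{-m/2}e^{-\rho^2/(2\sigma^2)}.
$$

Put

$$
F(x,y)=\operatorname{dist}((x,y),\Gamma)^2-\operatorname{dist}((x,y),T)^2,\qquad v(x)=\int F(x,y)\,d\nu(y).
$$

Explicitly,

$$
F(x,y)=\min_{(s,z)\in\Gamma}\bigl[(x-s)^2-\delta(x)^2+|z|^2-2y\cdot z\bigr]. \tag{3.2}
$$

Thus $F$ is concave in $y$ and has at most quadratic growth. The vector $(X_2,\dots,X_n)$ is independent of $X_1$, and adding a suitable independent centered Gaussian vector to it produces the law $\nu$. Jensen's inequality gives

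$$
\mathcal D(\Gamma)-\mathcal D(T)\ge\int v\,p\,dx. \tag{3.3}
$$

*Moving the tails inward.* We claim that

$$
\int v\,p\,dx\ge\int v\,\tilde p\,dx. \tag{3.4}
$$

For $s\le\beta\le\beta'$, the function $(x-s)^2-(x-\beta')_+^2$ is nondecreasing in $x\ge\beta$. By (3.2), so is $v$.

With $r$ as in Lemma 2.2, a point $x>\beta$ satisfies $\tilde p(x)<p(x)$ precisely when

$$
x-r(x)>\beta'\qquad\text{or}\qquad x\ge c_+.
$$

Since $x-r(x)$ is nondecreasing, these points form either the empty set or a half-line with left endpoint $x_1\ge\beta$. The densities $p$ and $\tilde p$ have the same mass on $(\beta,\infty)$. In the first case they therefore agree almost everywhere on this interval. In the second case

$$
\int_\beta^\infty v\,(p-\tilde p)\,dx=\int_\beta^\infty\bigl(v-v(x_1)\bigr)(p-\tilde p)\,dx\ge0,
$$

because the last integrand is nonnegative. The left tail is treated in the same way, and (3.4) follows.

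*Comparing cross sections.* For $\rho>0$ let

$$
A_\rho(x)=\{y:(x,y)\in\Gamma^\rho\},\qquad B_\rho(x)=\{y:(x,y)\in T^\rho\}.
$$

By the layer cake formula,

$$
v(x)=\int_0^\infty2\rho\,\bigl[\nu(B_\rho(x))-\nu(A_\rho(x))\bigr]\,d\rho. \tag{3.5}
$$

If $\rho\le\delta(x)$, both sections are empty, since $J\subset I$. Otherwise $B_\rho(x)$ is the centered ball of radius $\tau=\sqrt{\rho^2-\delta(x)^2}$. The density of $\nu$ exceeds $q(\tau)$ inside this ball and is less than $q(\tau)$ outside its closure. Consequently

$$
\nu(A_\rho(x))-\nu(B_\rho(x))\le q(\tau)\bigl(|A_\rho(x)|-|B_\rho(x)|\bigr), \tag{3.6}
$$

with equality only if the two sections agree up to a null set.

Now $w(x)q(\tau)=q(\rho)$. Thus (3.5) and (3.6) yield

$$
w(x)v(x)\ge-k(x),\qquad k(x)=\int_0^\infty2\rho\,q(\rho)\bigl(|A_\rho(x)|-|B_\rho(x)|\bigr)\,d\rho. \tag{3.7}
$$

The function $k$ is integrable, since the volumes of both tubes grow at most polynomially in $\rho$.

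Suppose that $\operatorname{dist}(x,J)=\delta(x)$. Then $\Gamma$ contains a point $(s,z)$ with $|x-s|=\delta(x)$, and so $A_\rho(x)\supset z+B_\rho(x)$ for every $\rho$. Hence $k(x)\ge0$ at such $x$. Together with (3.1), this shows that

$$
\frac{\tilde p(x)}{w(x)}\,k(x)\le Mk(x)\qquad\text{for every }x. \tag{3.8}
$$

The integral of $k$ involves only the total volumes of the tubes. We include the standard proof of the bounds on these volumes (compare [7, 12, 13]), together with a version for closed curves that is used in Section 5.

**Lemma 3.2.** *Every continuum of finite length satisfies (1.3). If $\Gamma$ is a closed plane curve of length at most $L$ and $0<\rho\le L/(2\pi)$, then $|\Gamma^\rho|\le2\rho L$.*

*Proof of Lemma 3.2.* A line parallel to $z-z'$ meets $B(z,\rho)\setminus B(z',\rho)$ in a set of length at most $|z-z'|$. Therefore

$$
|B(z,\rho)\setminus B(z',\rho)|\le\omega_{n-1}\rho^{n-1}|z-z'|. \tag{3.9}
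$$

Apply this to consecutive points of finer and finer partitions of a rectifiable arc. It follows that attaching the arc by one endpoint to a compact set increases the volume of the $\rho$-neighborhood by at most $\omega_{n-1}\rho^{n-1}$ times the length of the arc.

A continuum of finite length is arcwise connected, and the length of a simple arc equals its $\mathcal H^1$ measure [4, Chapter 3]. Choose a dense sequence in $\Gamma$ and start from its first point. Join each subsequent point not yet covered to the set already constructed, by a simple arc in $\Gamma$ meeting that set only at an endpoint. The total length of these arcs is at most $\mathcal H^1(\Gamma)$. The neighborhoods of the successive unions increase to $\Gamma^\rho$, which proves (1.3).

For a closed plane curve, take discs $B_1,\dots,B_j$ of radius $\rho$ centered at points in cyclic order along it, and put $B_0=B_j$. If the discs have no common point, their union is covered by the sets $B_i\setminus B_{i-1}$. By (3.9) it then has area at most $2\rho L$. If they have a common point, their union lies in a disc of area $4\pi\rho^2\le2\rho L$. Refining the partition proves the lemma.

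*Conclusion.* The segment $T$ gives equality in (1.3). Fubini's theorem and Lemma 3.2 imply

$$
\begin{aligned}
\int k\,dx&=\int_0^\infty2\rho\,q(\rho)\bigl(|\Gamma^\rho|-|T^\rho|\bigr)\,d\rho\\
&\le\bigl(\mathcal H^1(\Gamma)-\mathcal H^1(T)\bigr)\int_0^\infty2\omega_m\rho^{m+1}q(\rho)\,d\rho\\
&=2\sigma^2\bigl(\mathcal H^1(\Gamma)-\mathcal H^1(T)\bigr).
\end{aligned}
$$

In the last step we used $\int_0^\infty m\omega_m\rho^{m+1}q\,d\rho=\int|y|^2\,d\nu=m\sigma^2$. Combining this with (3.3), (3.4), (3.7) and (3.8), we arrive at

$$
\mathcal D(\Gamma)-\mathcal D(T)\ge\int v\,\tilde p\,dx\ge-M\int k\,dx\ge-\lambda\bigl(\mathcal H^1(\Gamma)-\mathcal H^1(T)\bigr).
$$

This is the asserted inequality.

Suppose that equality holds. Then $A_\rho(x)$ and $B_\rho(x)$ agree up to a null set for almost every $(x,\rho)$ with $\tilde p(x)>0$. Since $\tilde p>0$ in a neighborhood of $I\supset J$, the tubes $\Gamma^\rho$ and $T^\rho$ agree up to a null set for almost every sufficiently small $\rho$. If a point belonged to just one of the compact sets $\Gamma$ and $T$, then for small $\rho$ the ball of radius $\rho$ about it would lie in one tube and miss the other. Hence $\Gamma=T$. $\square$

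## 4. Bending beyond the threshold

We now prove part (2) of Theorem 1.2, and then deduce Theorem 1.1.

*Proof of Theorem 1.2 (2).* Let $0<\lambda<\lambda_*$, and let $x_0$ be a point where $p$ attains its maximum.

*The position of the mode.* Apply Lemma 2.2 with $M=p(x_0)$. Then $r(x_0)=0$, so

$$
p(x)\ge Me^{-(x-x_0)^2/(2\sigma^2)}.
$$

Both $2\mathbf E(X_1-x_0)_+$ and $2\mathbf E(x_0-X_1)_+$ are therefore at least $2\sigma^2M=\lambda_*$. One of them is at most $\lambda_0$, so $\lambda<\lambda_0$. Comparison with (1.7) shows that $S_\lambda=[\alpha,\beta]\times\{0\}$ with $\alpha<x_0<\beta$.

Near $x_0$ the function $\sigma^2p-\lambda/2$ is bounded below by a positive constant. A sufficiently narrow bump $\eta\in C_c^\infty(\alpha,\beta)$ about $x_0$ therefore satisfies

$$
Q:=\int\Bigl[p\,\eta^2+\Bigl(\frac\lambda2-\sigma^2p\Bigr)(\eta')^2\Bigr]dx<0. \tag{4.1}
$$

*The competitor.* For small $\varepsilon>0$ let $\Gamma_\varepsilon$ be the arc

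$$
\gamma(t)=(t,\varepsilon\eta(t),0,\dots,0),\qquad\alpha\le t\le\beta_\varepsilon,
$$

where

$$
\beta_\varepsilon=\beta-\int\Bigl(\sqrt{1+\varepsilon^2(\eta')^2}-1\Bigr)dx=\beta-\frac{\varepsilon^2}2\int(\eta')^2dx+O(\varepsilon^4).
$$

Its length is $\beta-\alpha$. Write a point as $P=(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$. We claim that, uniformly in $P$,

$$
\begin{aligned}
\operatorname{dist}(P,\Gamma_\varepsilon)^2\le{}&\operatorname{dist}(x,[\alpha,\beta_\varepsilon])^2+y^2+|z|^2-2\varepsilon y\eta(x)\\
&+\varepsilon^2\bigl(\eta(x)^2-y^2\eta'(x)^2\bigr)+O\bigl(\varepsilon^3(1+|y|^3)\bigr).
\end{aligned}\tag{4.2}
$$

If $x\notin\operatorname{supp}\eta$, compare $P$ with $\gamma(t)$, where $t$ is the point of $[\alpha,\beta_\varepsilon]$ nearest to $x$.

If $x\in\operatorname{supp}\eta$ and $\varepsilon|y|\le c$, with $c>0$ a sufficiently small constant, then $t=x+\varepsilon y\eta'(x)$ belongs to $[\alpha,\beta_\varepsilon]$. Taylor expansion of $|P-\gamma(t)|^2$ gives (4.2).

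In the remaining case take $t=x$. The term $\varepsilon^2y^2\eta'(x)^2$ is then $O(\varepsilon^3|y|^3)$, and (4.2) holds again.

Take expectations in (4.2). The variable $X_2$ is independent of $X_1$, with mean zero and variance $\sigma^2$. By (1.7), replacing $\beta$ by $\beta_\varepsilon$ increases $\mathbf E\operatorname{dist}(X_1,[\alpha,\beta])^2$ by $\lambda(\beta-\beta_\varepsilon)+O(\varepsilon^4)$. Thus

$$
\mathcal D(\Gamma_\varepsilon)\le\mathcal D(S_\lambda)+\varepsilon^2Q+O(\varepsilon^3)<\mathcal D(S_\lambda)
$$

for small $\varepsilon$. Lemma 2.1 completes the proof. $\square$

*Proof of Theorem 1.1.* Here $X_1$ is centered normal with standard deviation $\sigma_1$. By (1.7), the centered segment of length $L$ is $S_\lambda$ for

$$
\lambda=\frac{2\sigma_1}{\sqrt{2\pi}}\int_a^\infty(t-a)e^{-t^2/2}\,dt,\qquad\text{whereas}\qquad\lambda_*=\frac{2\sigma_2^2}{\sqrt{2\pi}\,\sigma_1}.
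$$

Hence (1.4) is equivalent to $\lambda\ge\lambda_*$. In that case Theorem 1.2 (1) shows that every other $\Gamma\in\mathcal C(L)$ satisfies

$$
\mathcal D(\Gamma)>\mathcal D(S_\lambda)+\lambda\bigl(L-\mathcal H^1(\Gamma)\bigr)\ge\mathcal D(S_\lambda).
$$

If $\lambda<\lambda_*$, Lemma 2.1 shows in the same way that $S_\lambda$ minimizes $\mathcal D$ in $\mathcal S(L)$. The arc of Theorem 1.2 (2) has length $L$ and is strictly better. $\square$

## 5. Closed curves in the plane

It remains to prove Theorem 1.4. The first part again combines a monotone displacement of mass with the tube argument of [13].

*Proof of Theorem 1.4.*

*Minimality.* Let $\Gamma$ be a closed curve of length at most $2\pi R$, with arclength parametrization $\gamma$. Write $\langle\,\cdot\,\rangle$ for the average over unit vectors $u$, and define

$$
f(\rho)=\bigl\langle\operatorname{dist}(\rho u,\Gamma)^2\bigr\rangle-(\rho-R)^2
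=\Bigl\langle\min_{z\in\Gamma}\bigl(|z|^2-2\rho\,u\cdot z\bigr)\Bigr\rangle+2\rho R-R^2.
$$

This function is concave on $[0,\infty)$. The support function $h(u)=\max_{z\in\Gamma}u\cdot z$ satisfies

$$
h(u)+h(-u)\le\frac12\int|u\cdot\dot\gamma|\,ds.
$$

Averaging gives $\langle h\rangle\le R$, and hence $f\ge-R^2$. A concave function bounded below on $[0,\infty)$ is nondecreasing. By the hypothesis on $|X|$,

$$
\mathcal D(\Gamma)-\mathcal D(C_R)=\mathbf Ef(|X|)\ge\mathbf Ef(|U|). \tag{5.1}
$$

Let $A=\{R-t<|z|<R+t\}$, so that $|A|=4\pi Rt$. Lemma 3.2 gives $|\Gamma^s|\le4\pi Rs$ for $0<s\le t$. Therefore

$$
\begin{aligned}
\mathbf E\operatorname{dist}(U,\Gamma)^2&\ge\int_0^t2s\Bigl(1-\frac{|\Gamma^s\cap A|}{|A|}\Bigr)ds\\
&\ge\int_0^t2s\Bigl(1-\frac st\Bigr)ds=\mathbf E(|U|-R)^2.
\end{aligned}\tag{5.2}
$$

Thus the right side of (5.1) is nonnegative.

*Uniqueness.* If $\mathcal D(\Gamma)=\mathcal D(C_R)$, then (5.2) forces $|\Gamma^s\cap A|=4\pi Rs$ for almost every $s<t$. Letting $s\uparrow t$ and using $|\Gamma^t|\le|A|$, we find that $\Gamma^t$ and $A$ agree up to a null set. It follows that $\Gamma\subset\{|z|\le R\}$ and that every point of $\overline A$ is within distance $t$ of $\Gamma$.

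The only point of $\{|z|\le R\}$ within distance $t$ of $(R+t)u$ is $Ru$. Hence $C_R\subset\Gamma$. Since $\Gamma$ is connected and has length at most $2\pi R$, we conclude that $\Gamma=C_R$.

*Failure of minimality.* Suppose that $R\,\mathbf E|X|^{-1}>1$, where the expectation may be infinite. By monotone convergence there is $\tau\in(0,R)$ such that

$$
\mathbf E\bigl[(1-R/|X|)\,\mathbf 1_{\{|X|\ge\tau\}}\bigr]<0. \tag{5.3}
$$

Fix a positive integer $j$ and put $\eta(\theta)=\cos j\theta$. Let $\Gamma_\varepsilon$ be the polar graph of $r(\theta)=R_\varepsilon+\varepsilon\eta(\theta)$, with $R_\varepsilon$ chosen so that the length is $2\pi R$. Expanding the length gives

$$
R_\varepsilon=R-\frac{\varepsilon^2j^2}{4R}+O(\varepsilon^3).
$$

Define a bounded function by $b(\rho)=(\rho-R)/(\rho R)$ for $\rho\ge\tau$, and $b(\rho)=0$ otherwise. To the point $\rho e^{i\phi}$ assign the angle $\theta=\phi+\varepsilon b(\rho)\eta'(\phi)$. Then

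$$
\operatorname{dist}(\rho e^{i\phi},\Gamma_\varepsilon)^2\le(\rho-r(\theta))^2+\rho\,r(\theta)(\theta-\phi)^2.
$$

The average of the right side over $\phi$ is

$$
(\rho-R)^2+\frac{\varepsilon^2}2\bigl(1+j^2\Lambda(\rho)\bigr)+O\bigl(\varepsilon^3(1+\rho)\bigr),
$$

where

$$
\Lambda(\rho)=\frac{\rho-R}R-2(\rho-R)b(\rho)+\rho R\,b(\rho)^2.
$$

We have $\Lambda(\rho)=1-R/\rho$ for $\rho\ge\tau$, and $\Lambda(\rho)<0$ for $\rho<\tau$. By (5.3), $\mathbf E\Lambda(|X|)<0$. Choosing first $j$ large and then $\varepsilon$ small gives $\mathcal D(\Gamma_\varepsilon)<\mathcal D(C_R)$.

*Discs and annuli.* Let $X$ be uniform on $\{r_1<|z|<r_2\}$, and put $R_0=(r_1+r_2)/2$. If $R\le R_0$, part (1) applies with $U=(R/R_0)X$. If $R>R_0$, part (2) applies, because $\mathbf E|X|^{-1}=1/R_0$. $\square$
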